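\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mi}{\mathscr{M}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\et}{\mathrm{ET}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Det}{\mathsf{D}_{\et}}
\newcommand{\DET}{\mathbf{D}_{\et}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\begin{document}
\title{Sturm-Entropy-Transport distances without optimal plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

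\begin{abstract}
De Ponti and Mondino proved that a regular Entropy-Transport distance lifts to a complete and separable distance between metric measure spaces of arbitrary finite mass, and that the length and geodesic properties pass to the lift. We give a short proof of this theorem, under the same assumptions.
\\Optimal embeddings are obtained by a reduction to finitely supported measures, with no compactness of transport plans and no semicontinuity of entropies. Every assertion of the theorem is then read off from the space of measures on one Banach space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Following Gromov \cite{Grom}, two metric measure spaces can be compared by placing them in a common metric space and measuring how far apart the two measures are. With the Wasserstein distance, this gives Sturm's $\mathbf{D}$-distance between spaces of unit mass \cite{St1}. De Ponti and Mondino \cite{DM} removed the constraint on the mass by using a distance $\Det$ coming from the Entropy-Transport problems of Liero, Mielke and Savar\'e \cite{LMS}, for instance the Hellinger-Kantorovich distance.

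\vspace{5mm}
\textbf{Sturm-Entropy-Transport distances.}
Let $\XX$ be the set of isomorphism classes of complete and separable metric spaces with a finite Borel measure. For $\cX_i=(X_i,\di_i,\mu_i)$, $i=1,2$, put
\begin{equation}\label{eq: def DET}
\DET(\cX_1,\cX_2):=\inf \Det(\psi^1_\sharp\mu_1,\psi^2_\sharp\mu_2),
\end{equation}
the competitors being the isometric maps $\psi^i:\supp(\mu_i)\to Z$ into an arbitrary complete and separable metric space $Z$. The main result of \cite{DM} (Theorem 2 there, Theorem \ref{th: main} below) says that, if $\Det$ is \emph{regular}, then $(\XX,\DET)$ is a complete and separable metric space, which is length or geodesic when $\Det$ is.

\vspace{5mm}
\textbf{The proof.}
The delicate point is that the infimum in \eqref{eq: def DET} is attained; non-degeneracy and the existence of geodesics both rest on it. Our argument differs from that of \cite{DM} in two ways.
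\begin{itemize}
\item In \cite[Proposition 2 and Lemma 6]{DM} one minimizes jointly over transport plans and couplings of the two metrics. This calls for tightness of the sublevels of the entropy, Prokhorov's theorem, lower semicontinuity of the entropy, a bound on the couplings extracted from the limit plan, and a limit of integrals in which both the integrand and the measure vary.
\\We use none of these. By the triangle inequality for $\Det$, replacing $\mu_1,\mu_2$ with finitely supported measures causes an error that is small \emph{uniformly in the embeddings}. What remains is a question about finitely many Dirac masses (Proposition \ref{prop: optimal}).
\item In \cite{DM} the triangle inequality, completeness, separability and the length property each have their own construction. Here a single gluing shows that any sequence in $\XX$ is represented by measures on a fixed Banach space, with the correct distance between consecutive terms (Corollary \ref{cor: lift}). Each property then takes a few lines, and the estimates on discrete spaces and on changes of mass in \cite[Lemma 5]{DM} are not needed.
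\end{itemize}

\vspace{5mm}
\textbf{Earlier work.}
Several ingredients are borrowed. Gluing is the classical route to the triangle inequality and to completeness for distances of this kind, and limits of couplings are extracted by equicontinuity in \cite{St1,DM}. The ideas of deducing non-degeneracy from attainment, and of producing geodesics inside a geodesic ambient space, are in \cite{DM}. The embeddings we use go back to Fr\'echet, Banach and Mazur.

Vershik \cite{Ver} studied metric measure spaces through measures on the Urysohn universal space. In this direction the closest work is that of Cakovi\'c, Pasqualetto and Schultz \cite[Theorem 3.1]{CPS}. For probability measures and the truncated $1$-Wasserstein distance, they obtain a complete and separable length space as a quotient of the measures on the Urysohn space, and our deduction of Theorem \ref{th: main} from Corollary \ref{cor: lift} follows the same pattern. Their proof uses the extension of isometries between compact subsets of the Urysohn space, and Prokhorov's theorem for non-degeneracy; that theorem does not assert the existence of optimal embeddings or of geodesics. Finally, Khezeli \cite{Khe} treats Gromov-Hausdorff-type distances through their behaviour under isometric maps, as we do, in a framework for compact and boundedly compact spaces which includes a Hausdorff term.

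The contribution of this note is the proof of Proposition \ref{prop: optimal}, and the resulting short path to the full theorem.

\section{Preliminaries and notation}
\subsection{Measures and metric measure spaces}
The letters $X,X_i,Z,Z'$ stand for nonempty, complete and separable metric spaces. We write $\Mi(X)$ for the finite nonnegative Borel measures on $X$; weak convergence is tested against bounded continuous functions. By dominated convergence, for $\mu\in\Mi(X)$ and Borel maps $h_n,h:X\to Z$,
\begin{equation}\label{eq: dom}
h_n\to h \ \text{ pointwise}\quad\Longrightarrow\quad (h_n)_\sharp\mu\to h_\sharp\mu \ \text{ weakly}.
\end{equation}
In particular, finitely supported measures are weakly dense in $\Mi(X)$: fix a dense sequence $(x_k)$ and let $h_n(x)$ be the first point nearest to $x$ among $x_1,\dots,x_n$.

A \emph{metric measure space} is a triple $\cX=(X,\di,\mu)$ with $\mu\in\Mi(X)$. Two of them are \emph{isomorphic}, and give the same element of $\XX$, if there is a measure preserving isometry between the supports of their measures.

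\subsection{Embedding and gluing}
All pseudo-metrics are finite valued. A map between pseudo-metric spaces is \emph{isometric} if it preserves distances; it need not be injective. The next two lemmas are classical, and we include their proofs.

Let $K=\{0,1\}^{\mathbb N}$ be the Cantor set and let $B:=C(K)$, with the supremum norm. As a separable Banach space, $B$ is complete, separable and geodesic.

\begin{lemma}[Fr\'echet, Banach-Mazur]\label{lem: embed}
Every nonempty separable pseudo-metric space $(P,\rho)$ admits an isometric map into $B$.
\end{lemma}
\begin{proof}
Fix $p_0\in P$. The set $L$ of $1$-Lipschitz functions $P\to\R$ vanishing at $p_0$ is compact and metrizable for pointwise convergence. Every nonempty compact metrizable space is a continuous image of $K$ \cite[Theorem 4.18]{Kec}, so there is a continuous surjection $K\ni t\mapsto u_t\in L$. Set $h(p)(t):=u_t(p)$. Then $\|h(p)-h(q)\|=\sup_{u\in L}|u(p)-u(q)|=\rho(p,q)$, the supremum being attained at $u=\rho(\cdot,q)-\rho(p_0,q)$.
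\end{proof}

\begin{lemma}\label{lem: glue}
If two pseudo-metrics on sets $P$ and $Q$ agree on $P\cap Q\neq\emptyset$, then some pseudo-metric on $P\cup Q$ extends both.
\end{lemma}
\begin{proof}
Call both of them $\rho$, and for $p\in P$, $q\in Q$ put
$$\rho(p,q)=\rho(q,p):=\inf_{x\in P\cap Q}\big(\rho(p,x)+\rho(x,q)\big).$$
This returns the given value if $p$ or $q$ lies in $P\cap Q$. By symmetry it suffices to check the triangles with $p,p'\in P$ and $q\in Q$. The bound $\rho(p,q)\le\rho(p,p')+\rho(p',q)$ is immediate. The bound $\rho(p,p')\le\rho(p,q)+\rho(q,p')$ follows by taking the infimum over $x,x'\in P\cap Q$ in
\[
\rho(p,p')\le\rho(p,x)+\rho(x,x')+\rho(x',p')\le\rho(p,x)+\rho(x,q)+\rho(q,x')+\rho(x',p').\qedhere
\]
\end{proof}

\section{Entropy-Transport distances}
Let $F:[0,\infty)\to[0,\infty)$ be convex and lower semicontinuous, with $F(1)=0$ and $F(s)/s\to\infty$ as $s\to\infty$. For $\gamma,\mu\in\Mi(Z)$ let $D_F(\gamma\|\mu):=\int F(\sigma)\,\dd\mu$ if $\gamma=\sigma\mu$, and $D_F(\gamma\|\mu):=+\infty$ if $\gamma\not\ll\mu$. Let $\ell:[0,\infty)\to[0,\infty]$ be continuous and convex, and vanish exactly at $0$; such a function is nondecreasing. The \emph{Entropy-Transport cost} of $\mu_1,\mu_2\in\Mi(Z)$ is
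\begin{equation}\label{eq: ET}
\et(\mu_1,\mu_2):=\inf_{\bg\in\Mi(Z\times Z)}\bigg\{\sum_{i=1}^2D_F(\gamma_i\|\mu_i)+\int\ell\big(\di_Z(x,y)\big)\,\dd\bg\bigg\},
\end{equation}
where $\gamma_1,\gamma_2$ are the marginals of the plan $\bg$.

\begin{definition}[{\cite[Definition 2]{DM}}]\label{def: regular}
Let $F,\ell$ be as above and $a\in(0,1]$. One calls $\Det:=\et^a$ a regular Entropy-Transport distance, induced by $(a,F,\ell)$, if for every $Z$ it is a complete and separable metric on $\Mi(Z)$ whose topology is the weak one.
\end{definition}

We fix such a distance and write $\D_Z$ for $\Det$ on $\Mi(Z)$. As in \cite{DM}, saying that $\Det$ is a \emph{length} (resp.\ \emph{geodesic}) \emph{metric} means that $(\Mi(Z),\D_Z)$ is a length (resp.\ geodesic) space whenever $Z$ is. We will need this only for $Z=B$.

Formula \eqref{eq: ET} is used just once, in the following lemma.

\begin{lemma}\label{lem: monotone}
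For $i=1,2$, let $\mu_i\in\Mi(X_i)$ and let $\psi^i:X_i\to Z$, $\varphi^i:X_i\to Z'$ be isometric. If
$$\di_Z(\psi^1(x),\psi^2(y))\le\di_{Z'}(\varphi^1(x),\varphi^2(y))\qquad\text{for all }(x,y)\in X_1\times X_2,$$
then $\D_Z(\psi^1_\sharp\mu_1,\psi^2_\sharp\mu_2)\le\D_{Z'}(\varphi^1_\sharp\mu_1,\varphi^2_\sharp\mu_2)$. In particular, equality in the assumption gives equality in the conclusion, and $\psi_\sharp:\Mi(X)\to\Mi(Z)$ is isometric whenever $\psi:X\to Z$ is.
\end{lemma}
\begin{proof}
A plan of finite cost for $(\psi^1_\sharp\mu_1,\psi^2_\sharp\mu_2)$ has marginals absolutely continuous with respect to these measures, so it is concentrated on the closed set $\psi^1(X_1)\times\psi^2(X_2)$. The homeomorphism $\psi^1\times\psi^2$ identifies the plans on this set with those on $X_1\times X_2$. It leaves the entropies unchanged, since the densities are merely composed with $\psi^i$. Therefore
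$$\et(\psi^1_\sharp\mu_1,\psi^2_\sharp\mu_2)=\inf_{\bg\in\Mi(X_1\times X_2)}\bigg\{\sum_{i=1}^2D_F(\gamma_i\|\mu_i)+\int\ell\big(\di_Z(\psi^1(x),\psi^2(y))\big)\,\dd\bg\bigg\}.$$
The same formula holds for $\varphi^1,\varphi^2$, and $\ell$ is nondecreasing. For the last assertion take $\psi^1=\psi^2=\psi$ and $\varphi^1=\varphi^2=\mathrm{Id}_X$.
\end{proof}

\section{The distance between metric measure spaces}
\subsection{Optimal couplings}
We represent an element of $\XX$ by a space whose measure has full support, or by a one-point space if the measure is zero. With this choice, \eqref{eq: def DET} is unchanged if the maps $\psi^i$ are required to be defined on all of $X_i$.

A \emph{coupling} of $X_1$ and $X_2$ is a pseudo-metric $\rho$ on $X_1\sqcup X_2$ extending $\di_1$ and $\di_2$. For $\alpha_i\in\Mi(X_i)$ we set
$$\D_\rho(\alpha_1,\alpha_2):=\D_Z(h_\sharp\alpha_1,h_\sharp\alpha_2),\qquad\text{where } h:(X_1\sqcup X_2,\rho)\to Z\text{ is isometric}.$$
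Such a map exists by Lemma \ref{lem: embed}, and the value does not depend on $Z$ or $h$ by Lemma \ref{lem: monotone}. Conversely, any two isometric maps $X_i\to Z$ (for instance into $B$) define a coupling by pulling back $\di_Z$. Hence
\begin{equation}\label{eq: couplings}
\DET(\cX_1,\cX_2)=\inf_\rho\D_\rho(\mu_1,\mu_2)<\infty.
\end{equation}

\begin{proposition}\label{prop: optimal}
For all $\cX_1,\cX_2\in\XX$ the infimum in \eqref{eq: couplings} is attained.
\end{proposition}
\begin{proof}
\textbf{Step 1}: choice of the coupling.\\
Let $(\rho_n)$ be a minimizing sequence. It is equicontinuous on $X_1\times X_2$, because
$$|\rho_n(x,y)-\rho_n(x',y')|\le\di_1(x,x')+\di_2(y,y').$$
If it is unbounded at one point, a subsequence diverges at all points. Otherwise a diagonal argument on a countable dense set gives a subsequence converging at all points. So we may assume one of the following:
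\begin{itemize}
\item[(a)] $\rho_n\to+\infty$ pointwise on $X_1\times X_2$. In this case let $\rho$ be any coupling.
\item[(b)] $\rho_n$ converges pointwise to a finite limit $\rho$, which is then a coupling.
\end{itemize}
We show that $\rho$ is optimal.

\medskip
\textbf{Step 2}: finitely supported measures.\\
Let $\alpha_i\in\Mi(X_i)$ be concentrated on a nonempty finite set $S_i$, $i=1,2$. We claim that
\begin{equation}\label{eq: finite}
\D_\rho(\alpha_1,\alpha_2)\le\liminf_{n\to\infty}\D_{\rho_n}(\alpha_1,\alpha_2).
\end{equation}
In case (a) we have $\rho\le\rho_n$ on $S_1\times S_2$ for large $n$, and we apply Lemma \ref{lem: monotone} to the spaces $S_1,S_2$.
\\In case (b) let $S:=S_1\sqcup S_2$ and let $Z:=\R^S$, with the maximum norm. The maps $h_n,h:S\to Z$ given by $h_n(s):=\rho_n(s,\cdot)$ and $h(s):=\rho(s,\cdot)$ are isometric for $\rho_n$ and $\rho$ respectively, and $h_n\to h$. Since $\D_Z$ metrizes weak convergence, \eqref{eq: dom} gives
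$$\D_{\rho_n}(\alpha_1,\alpha_2)=\D_Z\big((h_n)_\sharp\alpha_1,(h_n)_\sharp\alpha_2\big)\longrightarrow\D_Z(h_\sharp\alpha_1,h_\sharp\alpha_2)=\D_\rho(\alpha_1,\alpha_2),$$
where the equalities come again from Lemma \ref{lem: monotone} applied to $S_1,S_2$.

\medskip
\textbf{Step 3}: uniform approximation.\\
Given $\varepsilon>0$, choose finitely supported $\alpha_i\in\Mi(X_i)$ with $\D_{X_1}(\mu_1,\alpha_1)+\D_{X_2}(\mu_2,\alpha_2)\le\varepsilon$. The triangle inequality in the ambient space and the last assertion of Lemma \ref{lem: monotone} yield
$$|\D_{\rho'}(\mu_1,\mu_2)-\D_{\rho'}(\alpha_1,\alpha_2)|\le\varepsilon\qquad\text{for \emph{every} coupling }\rho'.$$
Together with \eqref{eq: finite}, this gives
$$\D_\rho(\mu_1,\mu_2)\le\lim_{n\to\infty}\D_{\rho_n}(\mu_1,\mu_2)+2\varepsilon=\DET(\cX_1,\cX_2)+2\varepsilon.$$
As $\rho$ does not depend on $\varepsilon$, it is optimal.
\end{proof}

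\subsection{The main theorem}
For $\nu\in\Mi(B)$ let $[\nu]\in\XX$ be the class of $B$ endowed with $\nu$. The inclusions of the supports in $B$ are competitors in \eqref{eq: def DET}, so
\begin{equation}\label{eq: lip}
\DET([\nu],[\nu'])\le\D_B(\nu,\nu')\qquad\text{for all }\nu,\nu'\in\Mi(B).
\end{equation}

\begin{corollary}\label{cor: lift}
Every finite or infinite sequence $\cX_1,\cX_2,\dots$ in $\XX$ has a \emph{lift}, that is, a sequence $\nu_1,\nu_2,\dots$ in $\Mi(B)$ such that
$$[\nu_n]=\cX_n\qquad\text{and}\qquad\D_B(\nu_n,\nu_{n+1})=\DET(\cX_n,\cX_{n+1})$$
whenever these terms are defined.
\end{corollary}
\begin{proof}
By Proposition \ref{prop: optimal}, choose an optimal coupling $\rho_n$ of $X_n$ and $X_{n+1}$. Apply Lemma \ref{lem: glue} successively to $P=X_1\sqcup\dots\sqcup X_n$ and $Q=X_n\sqcup X_{n+1}$. This produces a pseudo-metric on $\bigsqcup_nX_n$ extending every $\rho_n$. The union is separable, so Lemma \ref{lem: embed} maps it isometrically into $B$ by some $h$. Put $\nu_n:=h_\sharp\mu_n$. Since $h$ restricts to an isometry of $X_n$ onto a closed subset of $B$, we have $[\nu_n]=\cX_n$. Moreover $\D_B(\nu_n,\nu_{n+1})=\D_{\rho_n}(\mu_n,\mu_{n+1})=\DET(\cX_n,\cX_{n+1})$.
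\end{proof}

\begin{theorem}[De Ponti-Mondino]\label{th: main}
For every regular Entropy-Transport distance $\Det$, the function $\DET$ is a complete and separable metric on $\XX$. If $\Det$ is a length (resp.\ geodesic) metric, then $(\XX,\DET)$ is a length (resp.\ geodesic) space.
\end{theorem}
\begin{proof}
\textbf{Step 1}: the metric axioms.\\
The function $\DET$ is nonnegative, symmetric and zero on the diagonal by definition, and finite by \eqref{eq: couplings}. If $\DET(\cX_1,\cX_2)=0$, a lift of $\cX_1,\cX_2$ has $\nu_1=\nu_2$, whence $\cX_1=\cX_2$. For any $\cX_1,\cX_2,\cX_3$, a lift and \eqref{eq: lip} give
\begin{align*}
\DET(\cX_1,\cX_3)\le\D_B(\nu_1,\nu_3)&\le\D_B(\nu_1,\nu_2)+\D_B(\nu_2,\nu_3)\\
&=\DET(\cX_1,\cX_2)+\DET(\cX_2,\cX_3).
\end{align*}

\textbf{Step 2}: completeness.\\
A Cauchy sequence has a subsequence $(\cX_n)$ with $\sum_n\DET(\cX_n,\cX_{n+1})<\infty$. A lift $(\nu_n)$ of it is a Cauchy sequence in $(\Mi(B),\D_B)$, so it has a limit $\nu$. By \eqref{eq: lip} the subsequence, and hence the whole sequence, converges to $[\nu]$.

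\medskip
\textbf{Step 3}: separability.\\
The map $\nu\mapsto[\nu]$ from the separable space $\Mi(B)$ to $\XX$ is continuous by \eqref{eq: lip} and onto by Corollary \ref{cor: lift}.

\medskip
\textbf{Step 4}: length and geodesic properties.\\
Let $\nu_1,\nu_2$ be a lift of $\cX_1,\cX_2$, and set $r:=\D_B(\nu_1,\nu_2)=\DET(\cX_1,\cX_2)$. Recall that $B$ is geodesic. If $\Det$ is a length metric, for every $\varepsilon>0$ there is a curve $(\nu_t)_{t\in[1,2]}$ from $\nu_1$ to $\nu_2$ of length at most $r+\varepsilon$. By \eqref{eq: lip}, $t\mapsto[\nu_t]$ is a curve from $\cX_1$ to $\cX_2$ of length at most $r+\varepsilon$. If $\Det$ is geodesic, we can take $(\nu_t)$ to be $r$-Lipschitz. Then $t\mapsto[\nu_t]$ is $r$-Lipschitz on $[1,2]$ and its endpoints are at distance $r$, so it is a geodesic.
\end{proof}

\begin{remark}
The triple $(a,F,\ell)$ plays no role after Lemma \ref{lem: monotone}. Thus Proposition \ref{prop: optimal} and Theorem \ref{th: main} hold, with the same proofs, for any family of complete metrics $\D_Z$ on the spaces $\Mi(Z)$ which induce the weak topology and satisfy the statement of Lemma \ref{lem: monotone}.
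\end{remark}

\end{document}
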